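\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Minimax rates for Wasserstein and Hausdorff deconvolution on an unknown manifold with ordinary smooth errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A probability measure carried by an unknown $k$-dimensional submanifold of $\R^d$ is observed through an additive noise of fixed size, whose coordinates are independent and ordinary smooth. We find the minimax rates for recovering the measure in the Wasserstein distance of order $p$ (up to a logarithm at one value of $p$) and the manifold in the Hausdorff distance. The rates are polynomial, and their exponents do not depend on $d$, although the noise acts in all $d$ directions. For $p\le 2$ the optimal rate is attained by a convex program which uses no information on the manifold, not even its dimension. The ambient dimension comes back if one drops either the independence of the errors or the regularity of the support.
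\end{abstract}

\section{Introduction}

Let $Y_1,\dots,Y_n$ be independent copies of
\begin{equation}\label{model}
Y=X+\varepsilon ,
\end{equation}
where $X$ and $\varepsilon$ are independent vectors of $\R^d$. The law $\mu$ of $X$ is unknown and the law of $\varepsilon$ is given. As in Dedecker and Michel \cite{DM}, some invertible matrix $A$ makes the coordinates of $A\varepsilon$ independent. We study the recovery of $\mu$ and of its support, with the losses
$$
W_p^p(\mu,\mu')=\inf_{Z\sim\mu,\ Z'\sim\mu'}\E|Z-Z'|^p ,\qquad
d_H(M,M')=\max\Big\{\sup_{z\in M}\dist(z,M'),\ \sup_{z\in M'}\dist(z,M)\Big\},
$$
where $p\ge1$ and $|\cdot|$ is the Euclidean norm.

Wasserstein deconvolution was introduced in \cite{CCDM} for the needs of geometric inference: by \cite{CCSM}, the shape carrying $\mu$ can be read from any measure that is close to $\mu$ for $W_2$. The measures of interest therefore live on sets of low dimension. Without noise, this intrinsic dimension governs the rates, both for the measure \cite{WB,Divol} and for its support \cite{AL}. It is natural to ask whether it still does so when a noise of fixed size spreads the data over the whole space.

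For supersmooth errors the rates are only logarithmic. The optimal Wasserstein rates were found in \cite{DM}, and logarithmic bounds for estimating a manifold are given in \cite{GPVW} for Gaussian noise and in \cite{CGL} for unknown noise. For ordinary smooth errors, a case left open in \cite{DM}, polynomial rates are possible, but the available exponents tend to zero as $d$ grows. With Laplace coordinates, Proposition~1 of \cite{DM} gives the rate $n^{-1/(2p+5d)}$ for $W_p$. The paper \cite{DFM} improves this for $d=1$ and is sharp for $W_1$. The rate $n^{-1/(4d+1)}$ is stated for $W_1$, up to logarithms, in \cite{RS}.\footnote{For $d\ge2$, the upper bound in the arXiv version of \cite{RS} uses an equivalence between $W_1$ and its max-sliced version which does not hold, see \cite[Corollary 1.2]{Z}. It should therefore not be compared with our lower bounds.} Distribution functions and product densities are treated in \cite{S}. None of these bounds uses the geometry of the support and, to our knowledge, the minimax rates on an unknown manifold were not known for such errors.

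We show that the ambient dimension plays no role in these rates. The starting point is borrowed from regression with errors in variables \cite{FT}, where only the covariates have to be deconvolved. A manifold is locally a graph over $k$ of the coordinates. A test function which oscillates in these $k$ coordinates, and varies slowly in the others, can be deconvolved at a $k$-dimensional cost. The work consists in proving that such test functions control the losses. In contrast with regression, the covariates are not known in advance, two candidate manifolds need not be graphs over the same coordinates, and the mass may sit where they cross.

Let us fix the notation. We write $\star$ for convolution, $f^*(t)=\int e^{i\langle t,x\rangle}f(x)dx$ and $\mu(f)=\int f\,d\mu$. Let $1\le k<d$ and $s\ge2$ be integers, and let $r,L,\kappa>0$. The class $\mathcal M_s$ consists of the nonempty compact subsets $M$ of the closed unit ball with the following property. For each $z\in M$ there are a $k$-dimensional subspace $V$ and a $C^s$ map $\phi:V\to V^\perp$, with $\phi(0)=0$, $\nabla\phi(0)=0$ and derivatives of orders $1,\dots,s$ bounded by $L$, such that
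$$
M\cap B(z,r)=\{z+v+\phi(v):v\in V\}\cap B(z,r).
$$
We use two classes of probability measures:
\begin{itemize}
\item $\mathcal D_s$ is the set of \emph{all} measures whose support is contained in some $M\in\mathcal M_s$;
\item $\mathcal E_s\subset\mathcal D_s$ is the set of measures having a density with values in $[\kappa,1/\kappa]$ with respect to the volume measure of some $M\in\mathcal M_s$.
\end{itemize}
In all lower bounds it is understood that $r$ and $\kappa$ are small enough and $L$ is large enough, in terms of $d,k,s$ and $A$. Constants $c,C>0$ may depend on $d$, $p$, the noise and the class, but not on $n\ge2$. For Laplace errors, our results read as follows.

\begin{thm}\label{main}
In model \eqref{model}, let the coordinates of $A\varepsilon$ be independent Laplace variables.
\begin{enumerate}
\item For every $p\ge1$ with $p\neq 5k/2$,
$$
\inf_{\tilde\mu_n}\sup_{\mu\in\mathcal D_s}\E\, W_p^p(\tilde\mu_n,\mu)\asymp n^{-\min\{p/(5k),\,1/2\}} .
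$$
\item For the support,
$$
\inf_{\tilde M_n}\sup_{\mu\in\mathcal E_s}\E\, d_H(\tilde M_n,\supp\mu)\asymp\Big(\frac{\log n}{n}\Big)^{s/(2s+5k)} .
$$
\item For $p\le2$, the rate of item 1 is attained by an estimator which does not depend on $k,s,r,L$, and which minimizes a convex criterion over all probability measures on an ellipsoid.
\end{enumerate}
\end{thm}

Thus a measure on an unknown curve of $\R^d$ is recovered in $W_2$ at the rate $n^{-1/5}$ for every $d$. This is the optimal $W_1$ rate on the real line \cite{DFM}.

In general, $g_i$ denotes the density of $(A\varepsilon)_i$ and $\beta_i$ its order of smoothness, with $\beta_1\ge\dots\ge\beta_d>1/2$. The number $5k$ is then replaced by
$$
D=\sum_{i=1}^k(2\beta_i+1).
$$
Section~\ref{sec:low} contains the lower bounds, and Section~\ref{sec:up} the estimators and the upper bounds. Section~\ref{sec:disc} lists what remains open. A few elementary lemmas are gathered in the Appendix.

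\section{Lower bounds}\label{sec:low}

\subsection{Main result}

\begin{thm}\label{low}
Assume that, for $i\le k$, the density $g_i$ is $C^\infty$ outside a bounded interval $[-R,R]$, that each of its derivatives is integrable there, and that
\begin{equation}\label{decay}
|g_i^*(t)|\le C(1+|t|)^{-\beta_i},\qquad t\in\R .
\end{equation}
\begin{enumerate}
\item For every $p\ge1$ and every estimator $\tilde\mu_n$,
$$\sup_{\mu\in\mathcal D_s}\E\,W_p^p(\tilde\mu_n,\mu)\ge c\,n^{-\min\{p/D,\,1/2\}}.$$
\item Assume moreover that, for all small $t\ge0$,
\begin{equation}\label{fisher}
\int\frac{(g_{k+1}(y-t)-g_{k+1}(y))^2}{g_{k+1}(y)}\,dy\le Ct^2 .
\end{equation}
Then, for every estimator $\tilde M_n$,
$$\sup_{\mu\in\mathcal E_s}\E\,d_H(\tilde M_n,\supp\mu)\ge c\Big(\frac{\log n}n\Big)^{s/(2s+D)}.$$
\end{enumerate}
\end{thm}

The same construction shows that both structural assumptions of Theorem~\ref{main} are needed. In particular a bound on the covering numbers of the support, which suffices without noise \cite{WB}, does not remove $d$ from the rate.

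\begin{prop}\label{needed}
\begin{enumerate}
\item Let $\varepsilon$ have independent Laplace coordinates. There is $N_0=N_0(d,k)$ such that the minimax $W_1$ risk, over the measures carried by at most $N_0$ parallel $k$-dimensional cubes in the unit ball, is at least $c\,n^{-1/(2k+3d)}$.
\item Let $\varepsilon$ have a density proportional to $e^{-|z|}$. The minimax $W_1$ risk over $\mathcal D_s$ is at least $c\,n^{-1/(2k+d+2)}$.
\end{enumerate}
\end{prop}

\subsection{Proofs of Theorem \ref{low} and Proposition \ref{needed}}

Minimax risks do not increase with $n$, so we may take $n$ large.

\subsubsection{Errors with independent coordinates}

Here $A$ is the identity. We view $\R^k\subset\R^{k+1}\subset\R^d$ as the spans of the first coordinates. Fix a small $\rho>0$ and a smooth closed hypersurface $M_0$ of $\R^{k+1}$, contained in $B(0,1/2)$, which coincides with $\R^k$ inside $[-3\rho,3\rho]^d$.

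\medskip\noindent{\bf The basic pattern.}
Let $m\ge D+2s$ be an integer and let $\lambda>0$ be small. We use Prouhet's classical pattern of signs
$$
\tau=(\delta_0-\delta_{2\lambda})\star(\delta_0-\delta_{4\lambda})\star\dots\star(\delta_0-\delta_{2^m\lambda}).
$$
It puts a mass $\pm1$ at each point $2\lambda l$, $0\le l<2^m$, and $|\tau^*(t)|\le C\min(1,\lambda|t|)^m$. Let $T=\tau^{\otimes k}$, with positive part $T_0$ and negative part $T_1$, and let $G=g_1\otimes\dots\otimes g_k$. By \eqref{decay} and Plancherel's identity, $\|\tau\star g_i\|_2^2\le C\lambda^{2\beta_i-1}$. Since $\tau\star g_i$ is a finite difference of order $m$, its $L^1$ norm outside $[-R-1,R+1]$ is $O(\lambda^m)$. Introduce the compact set
$$\Omega=[-R-2,R+2]^k\cap(\supp G+[-\rho,\rho]^k).$$
Then, uniformly in $v\in[0,3\rho/4]^k$,
\begin{equation}\label{pattern}
\|T\star G\|_2^2\le C\lambda^{D-2k},\qquad\int_{\Omega^c}|T\star G(x-v)|\,dx\le C\lambda^m .
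\end{equation}
The function $\mathbf 1_{[-2\rho,2\rho]^k}\star G$ is continuous and positive on $\Omega$, hence bounded below there. Finally, let $x_1,\dots,x_N$ be the points of $2^{m+1}\lambda\Z^k\cap[0,\rho/2]^k$. We have $N\asymp\lambda^{-k}$, and the measures $\delta_{x_a}\star T$ have disjoint supports.

\medskip\noindent{\bf Proof of item 1.}
For $\theta\in\{0,1\}^N$ put
$$
\mu_\theta=\frac12\,\mathrm{Unif}([-2\rho,2\rho]^k)+\frac1{2^{mk}N}\sum_{a=1}^N\delta_{x_a}\star T_{\theta_a}.
$$
These are probability measures on $M_0$, and only the first $k$ coordinates of $Y$ carry information on $\theta$. Their density $p_\theta=\mu_\theta\star G$ is bounded below on $\Omega$. If $\theta$ and $\theta'$ differ in one place, then by \eqref{pattern}
$$
\int(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2\le C\int_\Omega(p_\theta-p_{\theta'})^2+\int_{\Omega^c}|p_\theta-p_{\theta'}|\le C\lambda^D .
$$
This is at most $1/(4n)$ for $\lambda=cn^{-1/D}$ with $c$ small.

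Let $f_a(z)=(\lambda-|z-x_a|)_+$. Every sum $\sum_a\pm f_a$ is $1$-Lipschitz, so that
$$W_1(\tilde\mu_n,\mu_\theta)\ge\sum_a|\tilde\mu_n(f_a)-\mu_\theta(f_a)|.$$
The number $\mu_\theta(f_a)$ depends only on $\theta_a$, and its two values differ by $2^{-mk}\lambda/N$. Estimate $\theta_a$ by rounding $\tilde\mu_n(f_a)$ to the nearer value. Lemma~\ref{AF}(a) gives $\max_\theta\E W_1\ge c\lambda$, and hence $\max_\theta\E W_p^p\ge cn^{-p/D}$.

For the bound $n^{-1/2}$, put masses $\frac12\pm cn^{-1/2}$ and $\frac12\mp cn^{-1/2}$ at two fixed points of $M_0$. The two measures satisfy $W_p^p\ge c'n^{-1/2}$. For $c$ small their squared Hellinger distance is at most $1/(4n)$, before and therefore after convolution. Lemma~\ref{AF}(a) with $N=1$ concludes.

\medskip\noindent{\bf Proof of item 2.}
The law of $Y$ is not linear in a deformation of the manifold, so a deformation with vanishing moments would not be enough. Instead we move identical bumps from the sites of $T_0$ to those of $T_1$.

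Let $\eta\ge0$ be smooth, supported in $(0,1)^k$, with maximum $1$, and let
$$\phi_\theta=\lambda^s\sum_a\delta_{x_a}\star T_{\theta_a}\star\eta(\cdot/\lambda).$$
This is a sum of bumps lying in distinct cells of $2\lambda\Z^k+(0,\lambda)^k$, and its $C^s$ norm is bounded. Start from the normalized volume measure of $M_0$, and move each point $(x,0)$ with $x\in[-2\rho,2\rho]^k$ to $(x,\phi_\theta(x))$. The resulting measure belongs to $\mathcal E_s$. We keep only $\theta=0$ and the $N$ basis vectors. Their supports are at mutual Hausdorff distance at least $c\lambda^s$. Let $p_0,p_1,\dots,p_N$ be the corresponding densities of the first $k+1$ coordinates of $Y$, and write $g=g_{k+1}$. Then
$$
p_0(x,y)-p_a(x,y)=\frac1{\mathrm{vol}(M_0)}\int_{[0,\lambda]^k}T\star G(x-x_a-v)\,\big\{g(y-\lambda^s\eta(v/\lambda))-g(y)\big\}\,dv .
$$

Let $F$ be the part of $[-2\rho,2\rho]^k$ outside $2\lambda\Z^k+(0,\lambda)^k$. It is never moved, so $p_0(x,y)\ge c\,\mathbf 1_F\star G(x)\,g(y)$. As $\lambda\to0$, $\mathbf 1_F$ converges weak-$*$ to $(1-2^{-k})\mathbf 1_{[-2\rho,2\rho]^k}$. The functions $G(x-\cdot)$, $x\in\Omega$, form a compact subset of $L^1$. Hence $\mathbf 1_F\star G\ge c$ on $\Omega$ for $\lambda$ small. Minkowski's inequality, \eqref{fisher} and \eqref{pattern} now give
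$$
\int_{\Omega\times\R}\frac{(p_a-p_0)^2}{p_0}\le C\lambda^{2k}\lambda^{D-2k}\lambda^{2s},\qquad
\int_{\Omega^c\times\R}|p_a-p_0|\le C\lambda^{k+m}.
$$
Put $q=\frac12p_0+\frac1{2N}\sum_{a\ge1}p_a$. Use $q\ge p_0/2$ on $\Omega\times\R$, and $|p_a-q|\le2Nq$ elsewhere. The Kullback--Leibler divergence satisfies
$$
\mathrm{KL}(p_a,q)\le\int\frac{(p_a-q)^2}q\le C\lambda^{2s+D}+CN\lambda^{k+m}\le C\lambda^{2s+D}.
$$
For $\lambda=c(\log n/n)^{1/(2s+D)}$ with $c$ small, this is at most $(\log N)/(4n)$. Lemma~\ref{AF}(b) concludes.

\medskip\noindent{\bf Proof of Proposition \ref{needed}.}
Repeat the proof of item 1 with all $d$ coordinates of $Y$, with $m=3d+2k$, and with $G$ the density of $\varepsilon$. Take for $\Omega$ a fixed large cube, on which every $p_\theta$ is bounded below.

In case 1 use $T=\tau^{\otimes d}$, with $2^{md}$ in place of $2^{mk}$. Each $\mu_\theta$ is carried by $2^{m(d-k)}$ parallel cubes, and $\|T\star G\|_2^2\le C\lambda^{3d}$. In case 2 keep $T=\tau^{\otimes k}$. Since $G^*(t)=(1+|t|^2)^{-(d+1)/2}$, we get $\|T\star G\|_2^2\le C\lambda^{d+2}$. The squared Hellinger distances between neighbours are respectively $O(\lambda^{2k+3d})$ and $O(\lambda^{2k+d+2})$, and we conclude as before. \qed

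\subsubsection{The general case}\label{genlow}

The assumptions on the noise are unchanged when $A$ is multiplied by a positive number, so let $\|A^{-1}\|\le1$. Carry out the construction in the model $AY=AX+A\varepsilon$ and take images by $A^{-1}$. These images belong to $\mathcal D_s$, respectively $\mathcal E_s$, when $r,\kappa$ are small and $L$ is large. An invertible linear map changes $W_p$ and $d_H$ by bounded factors. Theorem~\ref{low} follows. \qed

\section{Upper bounds}\label{sec:up}

\subsection{Errors with independent coordinates}

Let $A$ be the identity. We assume that each $g_i$ is bounded and that
\begin{equation}\label{os}
|g_i^*(t)|\ge c(1+|t|)^{-\beta_i},\qquad t\in\R,\quad 1\le i\le d .
\end{equation}
No moment of $\varepsilon$ is required.

Let $m>\beta_1+1$ be an integer and let $\varphi$ be the $(m+2)$-fold convolution of $\mathbf 1_{[0,1]}$. This B-spline is $C^m$ and nonnegative, and its integer translates sum to $1$. For $j\ge0$ and $a\in\Z^k$, let $\varphi_{j,a}(x)=\prod_{i\le k}\varphi(2^jx_i-a_i)$, and denote its support by $Q_{j,a}$.

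Fix an integer $j_0\ge0$. The \emph{cutoffs} are those functions $\chi(z)=\prod_{i\le d}\varphi(2^{j_0}z_i-b_i)$, $b\in\Z^d$, which do not vanish identically on the unit ball. Their supports have diameter $r_0=(m+2)\sqrt d\,2^{-j_0}$. For $I\subset\{1,\dots,d\}$ write $z_I=(z_i)_{i\in I}$. Let $\mathcal F_j$ be the family of functions
$$
f(z)=\chi(z)\,\varphi_{j,a}(z_I)\,(2^jz_I-a)^\alpha\,z^\gamma,
$$
where $\chi$ is a cutoff, $I$ has $k$ elements, $Q_{j,a}$ meets $[-1,1]^k$, and the multi-indices satisfy $|\alpha|\le3s$ and $|\gamma|\le2$. It has at most $C2^{jk}$ members. An unbiased estimator of $\mu(f)$ is
$$
\hat v(f)=\frac1n\sum_{l=1}^n\tilde f(Y_l),\qquad
\tilde f(y)=\frac1{(2\pi)^d}\int e^{-i\langle t,y\rangle}\frac{f^*(t)}{\prod_ig_i^*(-t_i)}\,dt .
$$
Put
$$
h=n^{-1/D},\quad J=\lfloor\log_2(1/h)\rfloor,\quad\sigma_j=n^{-1/2}2^{j(D/2-k)},\quad\omega_j=\sqrt{1+\min(j,J-j)} .
$$
For an array $v=(v(f))$, and in particular for a signed measure, define
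$$
\|v\|_n=\max_{0\le j\le J}\ \max\Big\{\frac{\max_{f\in\mathcal F_j}|v(f)|}{\sqrt{j+1}\,\sigma_j},\ \frac{\sum_{f\in\mathcal F_j}|v(f)|}{\omega_j2^{jk}\sigma_j}\Big\}.
$$

\begin{lem}\label{dev}
For every probability measure $\mu$ on the unit ball, $\E\|\hat v-\mu\|_n\le C_{k,j_0}$, where $C_{k,j_0}$ depends only on $k,j_0,s,d$ and the noise.
\end{lem}

As in \cite{DFM}, we use minimum distance estimators. For $\mathcal C=\mathcal D_s$ or $\mathcal E_s$, let $\hat\mu_n^{\mathcal C}$ minimize $\|\hat v-\nu\|_n$ over $\nu\in\mathcal C$, up to an error $1$. For the adaptive estimator, take $s=2$ and show the dependence of the norm on $(k,j_0)$. Let $\check\mu_n$ minimize, up to an error $1$,
$$
\Gamma(\nu)=\sum_{k=1}^{d-1}\ \sum_{0\le j_0\le\log n}\frac{2^{-j_0}}{C_{k,j_0}}\,\|\hat v-\nu\|_{n,k,j_0}
$$
over \emph{all} probability measures $\nu$ on the unit ball. After restricting $\nu$ to a fine grid, this is a linear program. Each of these criteria involves finitely many bounded functions, so the minimizers can be chosen measurably from a finite net. Set
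$$
\psi_{n,p}=\begin{cases}n^{-p/D}&\text{if }2p<D,\\ n^{-1/2}(\log n)^{3/2}&\text{if }2p=D,\\ n^{-1/2}&\text{if }2p>D.\end{cases}
$$

\begin{thm}\label{up}
Assume that the $g_i$ are bounded, that \eqref{os} holds and that $D>4$. If $j_0$ is large enough, independently of $n$ and $p$, then
\begin{enumerate}
\item $\displaystyle\sup_{\mu\in\mathcal D_s}\E\,W_p^p(\hat\mu_n^{\mathcal D_s},\mu)\le C\psi_{n,p}$ for every $p\ge1$;
\item $\displaystyle\sup_{\mu\in\mathcal E_s}\E\,d_H(\supp\hat\mu_n^{\mathcal E_s},\supp\mu)\le C(\log n/n)^{s/(2s+D)}$;
\item $\displaystyle\sup_{\mu\in\mathcal D_2}\E\,W_2^2(\check\mu_n,\mu)\le Cn^{-2/D}$.
\end{enumerate}
\end{thm}

Since $D>2k$, the condition $D>4$ always holds for $k\ge2$. For curves it means $\beta_1>3/2$.

\subsubsection{Proof of Theorem \ref{up}}

The core of the proof is a deterministic stability estimate.

\begin{prop}\label{stab}
Let $D>4$ and let $j_0$ be large enough. Let $\mu,\mu'$ be probability measures on the unit ball, and put $K=1+\|\mu-\mu'\|_n$.
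\begin{enumerate}
\item[(i)] If $\mu\in\mathcal D_s$, then $W_2^2(\mu,\mu')\le CKh^2$.
\item[(ii)] If $\mu,\mu'\in\mathcal D_s$, then $W_p^p(\mu,\mu')\le CK\psi_{n,p}$ for every $p\ge1$.
\item[(iii)] If $\mu,\mu'\in\mathcal E_s$, then $d_H(\supp\mu,\supp\mu')\le CK(\log n/n)^{s/(2s+D)}$.
\end{enumerate}
\end{prop}

The theorem follows quickly. If $\mu\in\mathcal C$, then $\|\hat\mu_n^{\mathcal C}-\mu\|_n\le2\|\hat v-\mu\|_n+1$, which has bounded expectation by Lemma~\ref{dev}. So (ii) and (iii) give items 1 and 2. Next, $\E\,\Gamma(\mu)\le2d$, and for $n\ge e^{j_0}$
$$
\|\check\mu_n-\mu\|_{n,k,j_0}\le2^{j_0}C_{k,j_0}(2\Gamma(\mu)+1).
$$
Item 3 follows from (i), which asks nothing of $\mu'$. It remains to prove the lemma and the proposition.

\medskip\noindent{\bf Proof of Lemma \ref{dev}.}
Each $f\in\mathcal F_j$ is a tensor product of univariate functions $f_i$. Put $w_i=2^{-j}$ for $i\in I$ and $w_i=1$ otherwise. Then $f_i$ is supported in an interval of length $Cw_i$, and $|f_i^{(l)}|\le Cw_i^{-l}$ for $l\le m$. Hence $|f_i^*(t)|\le Cw_i(1+w_i|t|)^{-m}$. By \eqref{os}, the factors of $\tilde f$ satisfy
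\begin{equation}\label{factors}
\|\tilde f_i\|_\infty\le Cw_i^{-\beta_i},\qquad\|\tilde f_i\|_2^2\le Cw_i^{1-2\beta_i}.
\end{equation}
We have $\sum_{i\in I}\beta_i\le(D-k)/2$, and $2^{jk}\le\sqrt n$ for $j\le J$. So $\|\tilde f\|_2^2\le Cn\sigma_j^2$ and $\|\tilde f\|_\infty\le Cn^{3/4}\sigma_j$. The density of $Y$ is bounded by $\prod_i\|g_i\|_\infty$. Bernstein's inequality gives, for $x>0$,
\begin{equation}\label{bern}
P\big(|\hat v(f)-\mu(f)|>C\sigma_j(\sqrt x+xn^{-1/4})\big)\le2e^{-x}.
\end{equation}
Take $x=(j+1)y$ with $y\ge k$, and sum over $f$ and $j$. The first term in the norm, maximized over $j$, exceeds $Cy$ with probability at most $Ce^{-y}$.

Let $Z_j=2^{-jk}\sigma_j^{-1}\sum_{f\in\mathcal F_j}|\hat v(f)-\mu(f)|$. By \eqref{bern} and Minkowski's inequality, $\E Z_j^4\le C$. Therefore $\E\max_j(Z_j/\omega_j)^4\le C\sum_j\omega_j^{-4}\le C$. \qed

\medskip\noindent{\bf Proof of Proposition \ref{stab}.}
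Constants carrying a star or a numerical subscript do not depend on $j_0$. This will allow us to absorb some terms by taking $r_0$ small.

Put $\xi_j=K\sqrt{j+1}\,\sigma_j$. All norms on polynomials of bounded degree are equivalent. So, for $j\le J$, $|\gamma|\le2$ and any polynomial $q$ of degree at most $3s$,
\begin{equation}\label{test}
\Big|\int\chi(z)\varphi_{j,a}(z_I)q(z_I)z^\gamma\,d(\mu-\mu')\Big|\le C\xi_j\sup_{Q_{j,a}}|q| .
\end{equation}
Summing over $a$ at the level $j=0$, we get in particular
\begin{equation}\label{mass}
|\mu(\chi)-\mu'(\chi)|\le CKn^{-1/2}.
\end{equation}

Let $M\in\mathcal M_s$ carry $\mu$, and put $t(z)=\dist(z,M)$. With $r_1$ and $C_1$ from Lemma~\ref{chart}, take $r_0<\min(r_1,1/(2C_1))$. Suppose that the support $U$ of a cutoff $\chi$ meets $M$. That lemma provides $I$ and $\phi$ such that, writing $x=z_I$ and $y=z_{I^c}$,
\begin{equation}\label{graph}
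t(z)\le|y-\phi(x)|\le C_1t(z)\quad\text{and}\quad t(z)\le r_0\qquad(z\in U).
\end{equation}
For a cube $Q=Q_{j,a}$ we write $w=2^{-j}$, and $\phi_Q$ is the Taylor polynomial of $\phi$ of degree $s-1$ at the centre of $Q$. Thus $|\phi-\phi_Q|\le C_*w^s\le C_*w^2$ on $Q$.

\medskip\noindent{\it Step 1: transport along the manifold.}
Suppose that $U$ meets $M$. Apply Lemma~\ref{tree} to $\chi\mu$ and $\chi\mu'$, with the set $I$ of \eqref{graph}. By definition of the norm, $\Delta_j\le K\omega_jn^{-1/2}2^{jD/2}$. So the two measures are matched, up to a mass $CKn^{-1/2}$, and the integral of $|x-x'|^p$ over the matched pairs is at most
$$
Ch^p+CKn^{-1/2}\sum_{j\le J}\omega_j2^{j(D/2-p)}\le CK\psi_{n,p}.
$$
For a matched pair, $z\in M\cap U$ and $z'\in U$, so \eqref{graph} gives $|z-z'|\le C|x-x'|+Ct(z')$.

If $U$ misses $M$, then $\chi\mu=0$ and $\mu'(\chi)\le CKn^{-1/2}$ by \eqref{mass}. The cutoffs sum to $1$ on the unit ball. Add up the partial couplings and couple the remaining mass arbitrarily. This gives
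\begin{equation}\label{step1}
W_p^p(\mu,\mu')\le CK\psi_{n,p}+C\int t^p\,d\mu' .
\end{equation}

\medskip\noindent{\it Step 2: the mean square distance to the manifold.}
Suppose again that $U$ meets $M$, and let
$$F_j(z)=\sum_a\varphi_{j,a}(x)\,|y-\phi_{Q_{j,a}}(x)|^2.$$
On $U$ we have $t^2\le2F_j+Cw^4$, and on $M\cap U$ we have $F_j\le Cw^4$. By the refinement relation \eqref{refine},
$$
F_{j+1}-F_j=\sum_b\varphi_{j+1,b}(x)\sum_ac(a,b)\big\{|y-\phi_{Q_{j+1,b}}(x)|^2-|y-\phi_{Q_{j,a}}(x)|^2\big\}.
$$
When $c(a,b)>0$, the braces are affine in $y$, and their coefficients are polynomials in $x$ bounded by $C4^{-j}$ on $Q_{j+1,b}$. Apply \eqref{test} to these differences and to $F_0$. For $j\le J$, since $D>4$,
$$
\int\chi\,t^2d\mu'\le Cw^4+C\sum_{i\le j}4^{-i}2^{ik}\xi_i\le Cw^4+CK\sqrt{\log n}\;n^{-1/2}w^{2-D/2}.
$$
Choose $j=\lfloor\log_2n/(D+4)\rfloor$ and sum over the cutoffs, using \eqref{mass} when $U$ misses $M$. As $4/(D+4)>2/D$, there is $\epsilon>0$ such that
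\begin{equation}\label{step2}
\int t^2d\mu'\le CK\sqrt{\log n}\;n^{-4/(D+4)}\le CKh^{2+\epsilon}.
\end{equation}
Together with \eqref{step1}, this proves (i).

\medskip\noindent{\it Step 3: a local comparison of two manifolds.}
From now on $\mu'$ is carried by some $M'\in\mathcal M_s$. Suppose that $U$ meets both $M$ and $M'$. Keep the coordinates $(x,y)$ adapted to $M$. Let $\Phi$ be the defining map of $M'$ given by Lemma~\ref{chart}, which may come from another set of coordinates. Put
$$u(x)=\Phi(x,\phi(x)),\qquad B(x)=\nabla_y\Phi(x,\phi(x)).$$
These maps have derivatives bounded by $C_*$ up to the orders $s$ and $s-1$ respectively, and
\begin{equation}\label{udist}
\dist(z,M')\le|u(x)|\le1/2\qquad(z\in M\cap U).
\end{equation}
Let $Q=Q_{j,a}$ meet $[-1,1]^k$, with $j\le J$. Let $u_Q$ and $B_Q$ be the Taylor polynomials of $u$ and $B$, of degrees $s-1$ and $s-2$, at the centre of $Q$. Set
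$$
\Phi_Q(z)=u_Q(x)+B_Q(x)(y-\phi_Q(x)),\qquad\zeta(z)=\chi(z)\varphi_{j,a}(x),\qquad\|u_Q\|=\sup_Q|u_Q| .
$$

Let $z\in\supp\zeta$. If $z\in M$, then $|\Phi_Q-u_Q|\le C_*w^s$. If $z\in M'$, Taylor's formula in $y$ and \eqref{graph} give
$$0=\Phi(z)=u(x)+B(x)(y-\phi(x))+O(t^2),$$
and therefore $|\Phi_Q|\le C_*(w^s+w^{s-1}t+t^2)\le C_*(w^s+t^2)$.

The function $H=\langle2\Phi_Q-u_Q,u_Q\rangle$ satisfies
$$
\tfrac12|u_Q|^2-2|\Phi_Q-u_Q|^2\le H\le-\tfrac12|u_Q|^2+2|\Phi_Q|^2 .
$$
It is affine in $y$. Its coefficients are polynomials in $x$ of degree at most $3s$, bounded by $C\|u_Q\|$ on $Q$. Apply \eqref{test} to $\zeta H$, with the left inequality on $M$ and the right one on $M'$. We obtain
\begin{equation}\label{local}
\int\zeta\,\big(|u_Q|^2-C_2w^{2s}\big)\,d\mu+\int\zeta\,\big(|u_Q|^2-C_2w^{2s}-C_2t^4\big)\,d\mu'\le C\xi_j\|u_Q\| .
\end{equation}

\medskip\noindent{\it Step 4: the mass at a given distance.}
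Keep the setting of Step 3. Let $\ell\in[C_3h,1/2]$, with $C_3$ large, and let
$$E_\ell=\{x\in[-1,1]^k:\ell\le|u(x)|<2\ell\}.$$
We cover $E_\ell$ by cubes which are as large as the variations of $u$ permit. Let $c_0\in(0,1)$ be small. For $x\in E_\ell$, let $j(x)$ be the least $j$ such that
$$
w^2\le c_0\ell\quad\text{and}\quad w\,|\nabla u(x)|\le c_0\ell\qquad(w=2^{-j}).
$$
Then $j(x)\ge1$, and minimality gives $2^{-j(x)}\ge c_*\ell$. So $j(x)\le J$ if $C_3$ is large, and $j(x)$ takes at most $C_*\log(1/\ell)$ values.

Let $\mathcal A_j$ be the set of $a$ such that $Q_{j,a}$ contains some $x\in E_\ell$ with $j(x)=j$. Then $\sum_j\sum_{a\in\mathcal A_j}\varphi_{j,a}\ge1$ on $E_\ell$. On such a cube $Q$, both $u$ and $u_Q$ are within $C_*c_0\ell$ of $u(x)$. For $c_0$ small, it follows that $|u|$ and $|u_Q|$ lie in $[\ell/2,3\ell]$ on $Q$, and that $C_2w^{2s}\le\ell^2/8$. The second integrand in \eqref{local} is then nonnegative unless $C_2t^4>\ell^2/8$, so
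\begin{equation}\label{onecube}
\mu(\zeta)\le\frac{C\xi_j}\ell+\frac{8C_2}{\ell^2}\int\zeta\,t^4\,\mathbf 1_{\{\ell^2<8C_2t^4\}}\,d\mu' .
\end{equation}

Small cubes are costly, but there are few of them:
\begin{equation}\label{count}
\#\mathcal A_j\le Cw^{2-k}/\ell .
\end{equation}
To see this, let $c_1\le c_0/4$ be small. If $w^2\ge c_1\ell$, the bound is trivial, since there are at most $Cw^{-k}$ cubes in all. If $w^2<c_1\ell$, the minimality of $j(x)$ forces $|\nabla u(x)|>c_0\ell/(2w)$. The gradient varies by at most $C_*w\le C_*c_1\ell/w$ on $Q$. For $c_1$ small, $Q$ is thus contained in
$$\{|u|\le3\ell,\ |\nabla u|\ge c_0\ell/(4w)\}.$$
Within a fixed bounded region, this set has volume at most $Cw^2/\ell$ by Lemma~\ref{sublevel}. The cubes of one level have bounded overlap, and \eqref{count} follows.

Since $D>4$, the sum of $w^{2-D/2}$ over the dyadic $w\ge c_*\ell$ is at most $C\ell^{2-D/2}$. Summing \eqref{onecube} over $j$ and $a\in\mathcal A_j$ therefore gives
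\begin{equation}\label{tail}
\int\chi\,\mathbf 1_{\{x\in E_\ell\}}\,d\mu\le CK\sqrt{\frac{\log(1/\ell)}{n\,\ell^{D}}}+C_*\frac{\log(1/\ell)}{\ell^2}\int\chi\,t^4\,\mathbf 1_{\{\ell^2<8C_2t^4\}}\,d\mu' .
\end{equation}

\medskip\noindent{\it Step 5: proof of (ii).}
For $p\le2$, (ii) follows from (i). For $p\geq2$ put
$$S_p=\int\dist(z,M')^p\,d\mu+\int\dist(z,M)^p\,d\mu' .$$
By \eqref{step1}, it suffices to show that $S_p\le CK\psi_{n,p}$ for $p>2$. Let $b_p=\psi_{n,p}$ if $2p\ge D$, and $b_p=h^p\sqrt{\log n}$ otherwise.

Let $p>2$. Multiply \eqref{tail} by $(2\ell)^p$ and sum over the dyadic $\ell\in[C_3h,1/2]$. The points with $|u|<2C_3h$ contribute at most $Ch^p$. For $t\le1$,
$$
t^4\sum_{\ell\,:\ \ell^2<8C_2t^4}\ell^{p-2}\log(1/\ell)\le C_*t^{2p}\log(e/t)\le C_*t^{p+1}.
$$
In view of \eqref{udist}, we get
$$
\int\chi\,\dist(z,M')^p\,d\mu\le CKb_p+C_*\int\chi\,t^{p+1}d\mu',
$$
where $t\le r_0$ on $U$. If $U$ misses $M$ the left side is zero, and if $U$ misses $M'$ it is at most $CKn^{-1/2}$ by \eqref{mass}. Sum over the cutoffs, and exchange the roles of $\mu$ and $\mu'$:
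\begin{equation}\label{rec}
S_p\le CKb_p+C_*(p)\min\{S_{p+1},\,r_0S_p\}\qquad(p>2).
\end{equation}

We require $C_*(D)\,r_0\le1/2$. Then $S_D\le CKn^{-1/2}$. All distances are at most $2$, so $S_p\le CKn^{-1/2}$ for every $p\ge D$. Since $b_{p+1}\le Cb_p$, finitely many applications of \eqref{rec} give $S_p\le CKb_p$ for every $p>2$. This settles the case $2p\ge D$.

If $2<p<D/2$, choose $q\in(p,D/2)$. We have $S_q\le CKh^q\sqrt{\log n}$. Also $S_2\le CKh^{2+\epsilon}$, by \eqref{step2} applied in both directions. H\"older's inequality between $2$ and $q$ gains a positive power of $h$, which absorbs the logarithm. Hence $S_p\le CKh^p$.

\medskip\noindent{\it Step 6: proof of (iii).}
Now $M$ and $M'$ are the supports, and we may assume that $n$ is large. Let $\delta=d_H(M,M')$. By symmetry, assume that $\delta=\dist(z_0,M')$ for some $z_0\in M$. Choose $j$ such that $w=2^{-j}\asymp(\log n/n)^{1/(2s+D)}$. Then $j\le J$ and $\xi_j\le CKw^{k+s}$.

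Choose a cutoff with $\chi(z_0)\ge(m+2)^{-d}$. In the coordinates \eqref{graph}, write $z_0=(x_0,\phi(x_0))$, and take a cube $Q=Q_{j,a}$ containing $x_0$. For $n$ large, $\chi\ge c_*$ at all the points $(x,\phi(x))$, $x\in Q$, which therefore belong to $M\cap U$. In the coordinate $x$, the density of $\mu$ on $M\cap U$ lies between $c_*$ and $C_*$. Hence $c_*w^k\le\mu(\zeta)\le C_*w^k$.

If $\xi_j>\mu(\zeta)/2$, then $Kw^s\ge c$, and $\delta\le2\le CKw^s$. Otherwise $0<\mu'(\zeta)\le C_*w^k$, so $U$ meets $M'$ and \eqref{local} applies. Equivalence of norms on polynomials gives $\int\zeta|u_Q|^2d\mu\ge c_*w^k\|u_Q\|^2$. Moreover $t^4\le r_0^2\delta^2$ on $M'\cap U$. Thus
$$
\|u_Q\|^2\le CKw^s\|u_Q\|+Cw^{2s}+C_*r_0^2\delta^2 .
$$
By \eqref{udist}, $\delta\le\|u_Q\|+Cw^s\le CKw^s+C_*r_0\delta$. Our last requirement on $j_0$ is that $C_*r_0\le1/2$ here, and (iii) follows. \qed

\subsection{The general case}\label{genup}

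Multiply $A$ by a positive number so that $\|A\|\le1$. By the inverse function theorem, $A$ maps $\mathcal M_s$, $\mathcal D_s$ and $\mathcal E_s$ into classes of the same type, with other values of $r,L,\kappa$. Compute the estimators from $AY_1,\dots,AY_n$ and take their images by $A^{-1}$. The losses change by bounded factors, so Theorem~\ref{up} holds for every $A$.

\subsection{Examples of rates of convergence}

\paragraph{Laplace noise.} Up to scaling, $g_i^*(t)=(1+t^2)^{-1}$, so $\beta_i=2$ and $D=5k$. Since $\log g_i$ is Lipschitz, \eqref{fisher} holds. Theorem~\ref{main} follows from Theorems~\ref{low} and~\ref{up}.

\paragraph{Gamma noise.} Let $g_i$ be a gamma density of shape $\beta_i\ge1$, with $D>4$. For $2p\ne D$ the minimax rate for $W_p^p$ is $n^{-\min\{p/D,1/2\}}$, so only the $k$ smoothest coordinates of the noise count. If $\beta_{k+1}>2$, then \eqref{fisher} holds and the minimax Hausdorff rate is $(\log n/n)^{s/(2s+D)}$.

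\paragraph{Uniform noise.} Let $\varepsilon$ be uniform on $[0,1]^d$. Condition \eqref{os} fails, but it served only to build unbiased estimators satisfying \eqref{factors}. Take instead $\tilde f_i=\sum_{l=1}^{l_0}f_i'(\cdot-l)$, with $l_0$ a large constant. For $|x|\le1$,
$$\E\tilde f_i(x+\varepsilon_i)=f_i(x)-f_i(x-l_0)=f_i(x),$$
and \eqref{factors} holds with $\beta_i=1$. For $k\ge2$ and $2p\neq3k$, the minimax rate for $W_p^p$ is therefore $n^{-\min\{p/(3k),1/2\}}$.

\section{Discussion}\label{sec:disc}

The distance function to a measure is Lipschitz with respect to $W_2$ \cite{CCSM}. By Theorem~\ref{up}, it can therefore be estimated uniformly at the rate $n^{-1/D}$, without any knowledge of the manifold. The scheme proposed in \cite{CCDM}, which deconvolves first and infers the geometry afterwards, can thus be run at a rate set by the intrinsic dimension. Step 2 explains why no geometric constraint is needed: a \emph{positive} measure that fits the data must lie close to the manifold.

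Several points are not settled here. When $2p=D$, our bounds on $W_p^p$ differ by a factor $(\log n)^{3/2}$. Curves with $\beta_1\le3/2$ are not covered. When \eqref{fisher} fails, as it does for uniform errors, we do not know whether the Hausdorff rate is optimal. The exponents are free of $d$, but the constants and the size of the linear program are not. Finally, for $p>2$ and for the Hausdorff loss, our estimators use the parameters of the class and minimize over a nonconvex set.

\appendix

\section{Some known lemmas}

The first lemma collects standard forms of the Assouad and Fano inequalities, see \cite[Chapter 2]{T}. Estimators are based on $n$ independent observations.

\begin{lem}\label{AF}
(a) Let $p_\theta$, $\theta\in\{0,1\}^N$, be densities such that $\int(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2\le1/(4n)$ whenever $\theta$ and $\theta'$ differ in one place. Then every estimator satisfies $\max_\theta\E_\theta\#\{a:\hat\theta_a\ne\theta_a\}\ge N/4$.

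(b) Let $p_1,\dots,p_N$ and $q$ be densities with $N\ge16$ and $\mathrm{KL}(p_a,q)\le(\log N)/(4n)$ for all $a$. Then every estimator satisfies $\max_aP_a(\hat a\ne a)\ge1/2$.
\end{lem}

\begin{lem}\label{chart}
There are $r_1>0$ and $C_1\ge1$, depending only on $d,s,r,L$, with the following property. For $M\in\mathcal M_s$ and $z_0\in M$, there exist a set $I$ of $k$ coordinates and a map $\phi:\R^k\to\R^{d-k}$, of $C^s$ norm at most $C_1$, such that the defining map $\Phi(z)=z_{I^c}-\phi(z_I)$ satisfies
$$\dist(z,M)\le|\Phi(z)|\le C_1\dist(z,M)\qquad(z\in B(z_0,r_1)).$$
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, the projection of the tangent space at $z_0$ onto some coordinate $k$-plane has determinant at least $\binom dk^{-1/2}$ in absolute value. The second derivatives are bounded. So, by the inverse function theorem, $M$ is a graph over that plane in a ball of fixed radius about $z_0$, with bounded derivatives up to order $s$. Extend the graphing map by a smooth truncation. For $r_1$ small, both $(z_I,\phi(z_I))$ and a nearest point of $M$ to $z$ lie in the part of $M$ described by the graph. The first fact gives the left inequality. The second gives the right one, because $\Phi$ is Lipschitz.
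\end{proof}

\section{Distances between probability measures}

The next lemma is a B-spline version, for unequal masses, of the dyadic transport bound in \cite{WB}. A closely related inequality with smooth kernels is due to Zighem \cite[Theorem 1.3]{Z}.

The B-spline satisfies $\varphi(x)=2^{-m-1}\sum_l\binom{m+2}l\varphi(2x-l)$. Consequently
\begin{equation}\label{refine}
\varphi_{j,a}=\sum_bc(a,b)\varphi_{j+1,b},\qquad c(a,b)\ge0,\qquad\sum_ac(a,b)=1,
\end{equation}
and $c(a,b)>0$ implies $Q_{j+1,b}\subset Q_{j,a}$.

\begin{lem}\label{tree}
Let $\nu,\nu'$ be positive measures on $\R^d$ of mass at most $1$, and let $I$ be a set of $k$ coordinates. Put $\Delta_j=\sum_a|\int\varphi_{j,a}(z_I)\,d(\nu-\nu')|$. There is a positive measure $\pi$ on $\R^d\times\R^d$ whose marginals are dominated by $\nu$ and $\nu'$, which leaves a total mass $\Delta_0$ unmatched, and which satisfies
$$\int|z_I-z_I'|^p\,d\pi\le C2^{-Jp}+C\sum_{j=1}^J2^{-jp}\Delta_j .$$
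\end{lem}

\begin{proof}
Give each point $z$ a random word $(a_0,\dots,a_J)$, with probability $\varphi_{J,a_J}(z_I)\prod_{i<J}c(a_i,a_{i+1})$. Then $z_I\in Q_{j,a_j}$ for all $j$. By \eqref{refine}, the $\nu$-mass of a prefix $(a_0,\dots,a_j)$ is $\prod_{i<j}c(a_i,a_{i+1})\int\varphi_{j,a_j}(z_I)\,d\nu$. The absolute differences between the $\nu$-masses and the $\nu'$-masses of these prefixes therefore sum to $\Delta_j$.

Match as much mass as possible within each full word. Then match what remains within each prefix of level $J-1$, and so on down to level $0$. After level $j$ the unmatched mass is $\Delta_j$. So the mass matched at a level $j<J$ is at most $\Delta_{j+1}$, and the mass matched at level $J$ is at most $1$. A pair matched at level $j$ satisfies $|z_I-z'_I|\le C2^{-j}$.
\end{proof}

\section{Auxiliary results}

\begin{lem}\label{sublevel}
Let $u:\R^k\to\R^{d-k}$ be $C^2$ with bounded first and second derivatives, and let $\Lambda$ be a cube. For all $\ell,\vartheta>0$, the set $\{x\in\Lambda:|u(x)|\le\ell,\ |\nabla u(x)|\ge\vartheta\}$ has volume at most $C\ell/\vartheta^2$. The constant depends only on $d$, $\Lambda$ and the bounds on the derivatives.
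\end{lem}

\begin{proof}
The set is empty unless $\vartheta\le C$. Divide $\Lambda$ into cubes of side comparable to $c\vartheta$, with $c$ small. On any of them that meets the set, some partial derivative $\partial_iu_l$ has absolute value at least $c'\vartheta$ throughout. Inside this cube, each line of direction $i$ meets $\{|u_l|\le\ell\}$ in length at most $2\ell/(c'\vartheta)$. The set thus fills a fraction at most $C\ell/\vartheta^2$ of each cube.
\end{proof}

\end{document}
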